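# Geometric ergodicity and its failure for slice samplers in Dirichlet and Pitman–Yor mixtures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The slice-efficient samplers of Kalli, Griffin and Walker are standard tools for fitting infinite mixture models without truncation. Their cost per iteration has been studied, but to our knowledge no convergence rate is known for them. We determine when they are geometrically ergodic, for any sample size and any kernel, base measure and data with positive, finite marginal likelihoods. The dependent sampler is geometrically ergodic for every Dirichlet and Pitman–Yor prior, and for the Dirichlet process with a gamma prior on its concentration. For the independent sampler, which uses a deterministic slice sequence, we give necessary and sufficient conditions on that sequence. The common geometric sequence works for a Dirichlet process with fixed concentration, but fails once the concentration has a gamma prior. For a Pitman–Yor prior with discount $\sigma>0$ it gives the exact rate $t^{-(1-\sigma)/(2\sigma)}$, and the central limit theorem for co-clustering frequencies holds if and only if $\sigma<1/3$. A polynomial sequence gives geometric ergodicity in all these cases.

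**MSC:** Primary 60J05, 60J22; secondary 62G05.

**Keywords:** Markov chain Monte Carlo, Bayesian nonparametrics, data augmentation, spectral gap, Hardy inequality.

## 1 Introduction

Let $y_1,\dots,y_n$ be modelled by a mixture with infinitely many components,
$$
y_i\mid d,\theta\overset{\rm ind}{\sim} f(\cdot\mid\theta_{d_i}),\qquad P(d_i=j\mid w)=w_j,\qquad \theta_j\overset{\rm iid}{\sim}H,\qquad w\sim\Pi .
$$
The weights $w=(w_j)_{j\ge1}$ are positive, sum to one and are independent of the atoms $\theta=(\theta_j)$. The labels $d_1,\dots,d_n$ are independent given $w$. The most popular choice of $\Pi$ is the Pitman–Yor prior [20],
$$
w_j=V_j\prod_{l<j}(1-V_l),\qquad V_j\overset{\rm ind}{\sim}{\rm Beta}(1-\sigma,\alpha+j\sigma),\qquad 0\le\sigma<1,\quad \alpha>-\sigma .
$$
The case $\sigma=0$ is the Dirichlet process, whose concentration $\alpha$ is often given a gamma prior.

Write $f_i(\theta)=f(y_i\mid\theta)$. Our only assumption on the likelihood is
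$$
0<\int\prod_{i\in I}f_i\,dH<\infty\quad\text{for every nonempty } I\subseteq\{1,\dots,n\}.\tag{1.1}
$$
For a positive kernel, this says exactly that the data have finite marginal likelihood. The posterior law of $d\in\mathbb N^n$ is $\pi(d)=p(d)\ell(d)/Z$, where $p(d)=E\prod_iw_{d_i}$ and $\ell(d)=E\prod_if_i(\theta_{d_i})$.

Walker [26] introduced slice variables that leave only finitely many components available at each iteration. Kalli, Griffin and Walker [10] refined this into the following *slice-efficient* algorithm, which involves a positive sequence $\xi=(\xi_j)$.

> **Algorithm 1: One iteration of the slice-efficient sampler, from $d$ to $d'$**
>
> 1. Draw $w$ from the law proportional to $\prod_iw_{d_i}\,\Pi(dw)$. Draw the $\theta_j$ independently from the laws proportional to $\prod_{i:d_i=j}f_i(\theta)\,H(d\theta)$.
> 2. Draw $u_i\sim{\rm Uniform}(0,\xi_{d_i})$ independently for $1\le i\le n$.
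> 3. Independently for each $i$, set $d_i'=j$ with probability proportional to $\omega_i(j)f_i(\theta_j)$, where $\omega_i(j)=(w_j/\xi_j)1\{u_i<\xi_j\}$.

The *dependent* sampler takes $\xi_j=w_j$. The *independent* sampler takes a deterministic nonincreasing sequence tending to zero. Typical choices are $\xi_j=\rho^j$ and $\xi_j=Ew_j$ [4, 10, 13]. We call $j$ *available* to observation $i$ if $u_i<\xi_j$. When $\alpha$ is random, Step 1 begins by drawing it from its conditional law given $d$.

Let $K$ be the transition matrix of the label chain $(d^{(t)})_{t\ge0}$. The chain is *geometrically ergodic* if $\|K^t(d,\cdot)-\pi\|_{\rm TV}\le C(d)\varrho^t$ for some $\varrho<1$ and all $d,t$. This property passes to the full chain on $(u,w,\theta,d)$, whose state is generated from the preceding labels. It is the usual route to a central limit theorem (CLT) for ergodic averages, and so it underlies the standard errors and autocorrelation times by which these samplers are compared.

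Earlier work does not decide whether it holds. Petrone, Roberts and Rosenthal [18] proved uniform ergodicity of Gibbs samplers that integrate out the Dirichlet process. The variant of Ge et al. [8] relabels the clusters at every iteration, which makes its label space finite. In Algorithm 1 the labels are unbounded, and mixing over them is known empirically to be delicate [9]. The theory of simple slice sampling [17, 21, 23] concerns a fixed target, whereas here the weights and atoms that define the slices are redrawn at every step. Canale, Corradin and Nipoti [4] and Franzolini and Gaffi [7] analyse the cost of one iteration. Mena et al. [13] characterize the finite representations associated with a sequence $\xi$.

We obtain three results. Theorem 1 shows that *the dependent sampler is geometrically ergodic for every Dirichlet and Pitman–Yor mixture satisfying (1.1)*. Theorem 2 gives *necessary and sufficient conditions on $\xi$* for the independent sampler. Theorem 3 finds the *exact polynomial rate and the exact CLT threshold* when a geometric sequence is paired with power-law weights.

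The proofs work with the Dirichlet form of the data augmentation operator. Its random normalizing constants can be averaged out by the Cauchy–Schwarz inequality, at the cost of a constant factor. One application removes the likelihood. For power-law priors, a second removes the randomness of the weights and leaves a one-dimensional Hardy inequality. Hardy criteria for spectral gaps [15] and weak Poincaré inequalities [1, 25] are established tools, which we adapt to this setting.

Section 2 treats geometric ergodicity and Section 3 treats polynomial rates. Section 4 applies the results to common specifications. Three auxiliary lemmas are proved in the appendices.

## 2 Geometric ergodicity of the slice chains

The posterior density of $(d,u,w,\theta)$ is $Z^{-1}\prod_i\omega_i(d_i)f_i(\theta_{d_i})$, relative to counting measure, Lebesgue measure, $\Pi$ and $H^{\otimes\mathbb N}$. Algorithm 1 alternates between the conditional laws of $(u,w,\theta)$ given $d$ and of $d$ given $(u,w,\theta)$. Hence $K$ is a positive self-adjoint contraction on $L^2(\pi)$ [12]. With $Q(d,d')=\pi(d)K(d,d')$, its Dirichlet form is
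$$
\mathcal E(h)=\langle h,(I-K)h\rangle=\tfrac12\sum_{d,d'}Q(d,d')\big(h(d)-h(d')\big)^2=\min_\psi E\big(h(d)-\psi(u,w,\theta)\big)^2 .\tag{2.1}
$$
The minimum is attained at the conditional mean of $h(d)$.

A subscript $0$ refers to the *prior chain*, obtained by setting every $f_i\equiv1$. It has stationary law $p$, and
$$
Q_0(d,d')=\int E\prod_{i}\frac{\omega_i(d_i)\,\omega_i(d_i')}{\sum_j\omega_i(j)}\,du>0 .\tag{2.2}
$$
In the prior chain the coordinates move independently given $w$, each by a kernel that is reversible with respect to $w$.

Throughout, $c$ and $C$ denote positive finite constants that may depend on the model, the data and $\xi$, and may change from line to line. We write $\asymp$ for two-sided bounds with such constants. Lemma A.1 gives
$$
\pi\asymp p,\qquad Q\ge cQ_0,\qquad \mathcal E\asymp\mathcal E_0 .\tag{2.3}
$$
In particular, both chains are irreducible and aperiodic. An irreducible, aperiodic, reversible chain with a positive operator is geometrically ergodic if and only if it has a spectral gap, that is, ${\rm Var}_\pi h\le C\mathcal E(h)$ for all bounded $h$ [22, 24]. So by (2.3), *$K$ is geometrically ergodic if and only if $K_0$ is*.

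Put
$$
\mu_j=Ew_j,\qquad r_k=\sum_{j>k}w_j,\qquad T_k=Er_k .
$$
For deterministic $\xi$, also put
$$
s_k=\sum_{j\le k}\frac{w_j}{\xi_j},\qquad S_k=Es_k,\qquad B_k=\frac{\xi_{k+1}S_k}{T_k},\qquad G_k=\frac{\xi_{k+1}s_k}{r_k}.
$$
We call $\Pi$ a *power-law prior of index $\gamma>1$* if
$$
\sup_jE(j^\gamma w_j)^n<\infty\qquad\text{and}\qquad\lim_{\varepsilon\to0}\sup_jP(w_j<\varepsilon j^{-\gamma})=0 .\tag{2.4}
$$
By Lemma C.1, every Pitman–Yor prior with $\sigma>0$ is of this type, with $\gamma=1/\sigma$.

**Theorem 1.** *Let $\Pi$ be a power-law prior, or a Dirichlet process prior with $\alpha$ fixed or $\alpha\sim{\rm Gamma}(a,b)$. Then the dependent sampler is geometrically ergodic. So is the independent sampler whenever $\inf_j\xi_{2j}/\xi_j>0$.*

*Proof.* Steps I and II treat power-law priors. Steps III to V treat the Dirichlet process.

**Step I: Replacing power-law weights by their means in the independent sampler.** The first condition in (2.4), with Hölder's inequality, gives $p(d)\le C\prod_id_i^{-\gamma}$. By the second, there is $\varepsilon>0$ such that any $2n$ given indices $j$ all satisfy $w_j\ge\varepsilon j^{-\gamma}$ with probability at least $1/2$. Therefore
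$$
\mu_j\asymp j^{-\gamma},\qquad p(d)\asymp\prod_i\mu_{d_i},\qquad E\prod_i\sqrt{w_{d_i}w_{d_i'}}\ge c\prod_i\sqrt{\mu_{d_i}\mu_{d_i'}} .\tag{2.5}
$$

Fix any admissible deterministic $\xi$. Let $\bar K$ be the prior chain for a single observation with the nonrandom weights $\mu$, and let $\bar Q(j,l)=\mu_j\bar K(j,l)$. In (2.2), fix $u$ and apply $E(X^2/Y)\ge(EX)^2/EY$ with
$$
X=\prod_i\sqrt{w_{d_i}w_{d_i'}},\qquad Y=\prod_i\sum_{j:\,\xi_j>u_i}\frac{w_j}{\xi_j}.
$$
Expanding the product and using (2.5) gives $EY\le C\prod_i\sum_{j:\xi_j>u_i}\mu_j/\xi_j$. Hence
$$
Q_0(d,d')\ge c\prod_i\bar Q(d_i,d_i').\tag{2.6}
$$

Let $\bar K_i$ denote $\bar K$ acting on the $i$th coordinate of $L^2(\mu^{\otimes n})$. These are commuting positive contractions, so $\prod_l\bar K_l\preceq\bar K_i$. By (2.6) and (2.3),
$$
\langle h,(I-\bar K_i)h\rangle_{\mu^{\otimes n}}\le C\mathcal E(h).
$$
Variance under a product measure is at most the sum of the expected coordinatewise variances. We apply Lemma B.1 to each of these and use $\pi\le C\mu^{\otimes n}$. For $2\le L\le\infty$, with $T_\infty=0$, this yields
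$$
{\rm Var}_\pi h\le C\Big(1+\frac2{B_L^*}\Big)^2\Lambda_L\,\mathcal E(h)+CT_L\|h\|_\infty^2,\tag{2.7}
$$
where
$$
B_L^*=\inf_{k<L}B_k,\qquad \Lambda_L=\sup_{k<L}\frac{S_{k+1}}{S_k}\le1+\frac1{B_L^*}.
$$
Taking $L=\infty$ shows that $\inf_kB_k>0$ implies a spectral gap.

Suppose now that $\inf_j\xi_{2j}/\xi_j>0$. There are at least $k/2$ indices $j$ with $(k+1)/2\le j\le k$, and each has $\xi_{k+1}/\xi_j\ge c$ and $\mu_j\ge ck^{-\gamma}$. Since $T_k\le Ck^{1-\gamma}$, we obtain $B_k\ge c$.

**Step II: The dependent sampler under a power-law prior.** Let $\bar Q$ correspond to the sequence $\xi_j=j^{-\gamma}$. Then $\mu_j/\xi_j\asymp1$ and $S_k\asymp k$. So, with $k=\max(j,l)$,
$$
\bar Q(j,l)\le C\xi_k/S_k\le Ck^{-\gamma-1}.
$$
For the dependent sampler, (2.2) reads
$$
Q_0(d,d')=E\prod_i\int_0^{\min(w_{d_i},w_{d_i'})}\frac{du}{N(u)},\qquad N(u)=\#\{j:w_j>u\}.
$$
Put $k_i=\max(d_i,d_i')$ and $z_i=\varepsilon k_i^{-\gamma}/2$. With probability at least $1/2$, we have $\min(w_{d_i},w_{d_i'})\ge2z_i$ for all $i$. Moreover,
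$$
EN(z_i)\le k_i+T_{k_i}/z_i\le Ck_i .
$$
By Markov's inequality, with probability at least $3/4$ we have $N(z_i)\le Ck_i$ for all $i$. On the intersection of these two events, the range $[z_i,2z_i]$ contributes at least $ck_i^{-\gamma-1}$ to the $i$th integral. Thus (2.6) holds for the dependent sampler, and the rest of Step I gives a spectral gap.

**Step III: Conditional laws under the Dirichlet process.** From here on we work with the prior chain. Put $M=\max_id_i$, $n_j=\#\{i:d_i=j\}$ and $m_j=\#\{i:d_i>j\}$. Given $(\alpha,d)$, the $V_j$ are independent ${\rm Beta}(1+n_j,\alpha+m_j)$ variables. Each stochastically dominates ${\rm Beta}(1,\alpha+n)$. Multiplying the beta integrals and telescoping gives
$$
p(d\mid\alpha)=\frac{\prod_jn_j!}{(\alpha+1)\cdots(\alpha+n)}\prod_{j=1}^{M-1}\frac{\alpha}{\alpha+m_j}.\tag{2.8}
$$
This expression is at most $1$, and it is at least $e^{-C\sqrt M}$ for $\alpha\in[\sqrt M,\sqrt M+1]$. Under the gamma prior with rate $b$, it follows that $E(e^{b\alpha/2}\mid d)\le e^{C\sqrt M}$. Write $x=\alpha+n+1$. Whether $\alpha$ is fixed or gamma distributed,
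$$
E(x^{3/2}\mid d)\le CM^{3/4}.\tag{2.9}
$$

**Step IV: Upward moves are short.** For the independent sampler let $J_i=d_i'$. For the dependent sampler let $J_i=\max\{j:w_j>u_i\}\ge d_i'$. In both cases, for $k\ge0$,
$$
P(J_i>d_i+k\mid w,d)\le r_{d_i+k}/w_{d_i}.
$$
In the first case this holds because reversibility gives $P(d_i'=j\mid w,d)\le w_j/w_{d_i}$. In the second, $J_i>d_i+k$ forces $u_i<r_{d_i+k}$.

Now
$$
\frac{r_{d_i+k}}{w_{d_i}}=\frac{1-V_{d_i}}{V_{d_i}}\prod_{j=d_i+1}^{d_i+k}(1-V_j).
$$
Given $(\alpha,d)$, the first factor has mean $(\alpha+m_{d_i})/n_{d_i}\le x$, and every other factor has mean at most $1-1/x$. Summing $\min(1,xe^{-k/x})$ over $k\ge0$ gives at most $1+x\log x+x\le3x^{3/2}$. By (2.9),
$$
E\big((J_i-d_i)_+\mid d\big)\le CM^{3/4}.\tag{2.10}
$$

**Step V: The largest label halves with probability bounded below.** Let $d_i=M$. We claim that $P(d_i'\le M/2\mid d)\ge c$ for all large $M$.

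*Dependent sampler.* Write $u_i=Uw_M$ with $U$ uniform on $(0,1)$. For $j<M$ we have $w_M/w_j\le V_M/V_j$. Hence $j$ is available whenever $V_j>1/x\ge UV_M$. Given $(\alpha,d)$, the two inequalities are independent events. The first has probability at least $(1-1/x)^{x-1}\ge e^{-1}$. The second has probability
$$
E\min\Big(1,\frac1{xV_M}\Big)\ge\frac1{1+xEV_M}\ge\frac1{n+2}.
$$
So the number $N'$ of available labels $j\le M/2$ satisfies $E(N'\mid d)\ge\lfloor M/2\rfloor/(e(n+2))$. The new label is uniform on the available set, which has at most $J_i$ elements. Therefore
$$
P(d_i'\le M/2\mid d)\ge\frac{E(N'\mid d)-\frac M2P(J_i>2M\mid d)}{2M},
$$
and the claim follows from (2.10).

*Independent sampler.* We first record a bound that holds for every admissible $\xi$, every $i$ and every $k\le d_i$. With probability $1/2$ we have $u_i>\xi_{d_i}/2$. All labels up to $k$ are available, and on this event $\sum_{j>k}\omega_i(j)\le2r_k/\xi_{d_i}$. Hence
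$$
P(d_i'\le k\mid w,d)\ge\frac12\cdot\frac{s_k}{s_k+2r_k/\xi_{d_i}}\ge\frac16\min\Big(1,\frac{\xi_{d_i}s_k}{r_k}\Big).\tag{2.11}
$$
Take $d_i=M$, $k=\lfloor M/2\rfloor$ and $l=\lfloor M/4\rfloor$. We have $s_k\ge(r_l-r_k)/\xi_{l+1}$, and the assumption on $\xi$ gives $\xi_M\ge c\,\xi_{l+1}$. Thus $\xi_Ms_k/r_k\ge c(r_l/r_k-1)$. By (2.9),
$$
E(r_k/r_l\mid d)\le E\big(e^{-(k-l)/x}\mid d\big)\le\frac{E(x\mid d)}{k-l}\longrightarrow0\qquad(M\to\infty),
$$
which proves the claim.

Finally, let $W(d)=\sum_id_i$, so that $M\le W\le nM$. The claim and (2.10) give $K_0W-W\le CM^{3/4}-cM$ for large $M$. Hence $K_0W\le(1-c)W$ outside a finite set, and $K_0W$ is finite everywhere. This drift condition implies that $K_0$ is geometrically ergodic [14, Theorem 15.0.1], and so $K$ is too. ∎

The next theorem identifies exactly which deterministic sequences give geometric ergodicity.

**Theorem 2.** *Consider the independent sampler.*

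1. *For every prior $\Pi$, geometric ergodicity implies $\inf_kB_k>0$.*
2. *For a power-law prior, the sampler is geometrically ergodic if and only if $\inf_kB_k>0$.*
3. *For the Dirichlet process with fixed $\alpha$, it is geometrically ergodic if and only if*
$$
\inf_kE^*\min(1,G_k)>0,\tag{2.12}
$$
*where under $E^*$ the $V_j$ are independent ${\rm Beta}(1,\alpha+n)$ variables.*

*Proof.* We again work with the prior chain.

**Step I: Parts 1 and 2.** In (2.1) take $h=1\{d_1>k\}$ and $\psi=1\{u_1<\xi_{k+1}\}$. Since $h=1$ implies $\psi=1$,
$$
\mathcal E_0(h)\le P(d_1\le k,\ u_1<\xi_{k+1})=\xi_{k+1}S_k .
$$
Also ${\rm Var}_p\,h=T_k(1-T_k)\ge\mu_1T_k$. A spectral gap therefore forces $\inf_kB_k>0$. For power-law priors, the converse is (2.7) with $L=\infty$.

**Step II: Necessity of (2.12).** Let $A_k=\{\min_id_i>k\}$. Then $p(A_k)=Er_k^n\le\alpha/(\alpha+n)$. In the stationary prior chain, given $w$, the pairs $(d_i,d_i')$ are independent and each has a symmetric law. Hence $P(d_1>k,\ d_1'\le k\mid w)$ is at most $r_k$, and it is also at most
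$$
P(d_1\le k,\ d_1'>k\mid w)\le P(d_1\le k,\ u_1<\xi_{k+1}\mid w)=r_kG_k .
$$
A union bound over the coordinate that drops to $k$ or below gives
$$
\mathcal E_0(1_{A_k})=P(d\in A_k,\ d'\notin A_k)\le nE\big[r_k^n\min(1,G_k)\big]=n\,p(A_k)\,E^*\min(1,G_k).
$$
The last equality holds because weighting by $r_k^n$ turns $V_1,\dots,V_k$ into independent ${\rm Beta}(1,\alpha+n)$ variables. Dividing by $p(A_k)(1-p(A_k))$ shows that a spectral gap forces (2.12).

**Step III: Under (2.12), every state can move down.** Let $o=(1,\dots,1)$. Write $d'\prec d$ if $d'\le d$ coordinatewise and $d'\ne d$. Take $d\ne o$, and let its largest label be $d_{i^*}=k+1$. By (2.11),
$$
P(d_{i^*}'\le k\mid w,d)\ge\tfrac16\min(1,G_k),\qquad P(d_i'\le d_i\mid w,d)\ge\tfrac16V_{d_i}.
$$
For the second bound we used $\xi_js_j/r_j\ge w_j/r_j\ge V_j$.

Since $w_j/r_k=V_j/\prod_{l=j}^k(1-V_l)$, the variable $G_k$ is nondecreasing in each $V_l$. Nondecreasing functions of independent variables are positively correlated, by Harris's inequality. Together with the stochastic domination noted before (2.8), this gives
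$$
P(d'\prec d\mid d)\ge6^{-n}(\alpha+n+1)^{-(n-1)}\inf_kE^*\min(1,G_k)=:\eta>0 .
$$

**Step IV: Downward moves give a spectral gap.** For $d\ne o$, let $D(d,\cdot)$ be $K_0(d,\cdot)$ conditioned on $\{d'\prec d\}$. Set $D(o,\cdot)=0$. Norms in this step are those of $L^2(p)$. If $h(o)=0$, Jensen's inequality gives $\|h-Dh\|^2\le2\eta^{-1}\mathcal E_0(h)$. Moreover
$$
h=\sum_{t\ge0}D^t(h-Dh),
$$
because $D^th(d)=0$ for all large $t$. So it suffices to show that $\sum_t\|D^t\|<\infty$.

Write $|d|=\sum_id_i=\sum_{j\ge0}m_j$ and $q=(\alpha+n-1)/(\alpha+n)$. Raising some $m_j$ by one multiplies the factor $\alpha/(\alpha+m_j)$ in (2.8) by at most $q$. Therefore
$$
p(d)\le n!\,q^{|d|-|d'|}p(d')\qquad\text{whenever }d'\le d .
$$
Also, $D^t(d,d')\le1$, and it vanishes unless $d'\le d$ and $|d|-|d'|\ge t$. By Jensen's inequality, for any $g$,
$$
\|D^tg\|^2\le\sum_{d'}g(d')^2\sum_dp(d)D^t(d,d')\le\|g\|^2\,n!\sum_{s\ge t}(s+1)^nq^s .
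$$
Thus $\|D^t\|$ decays exponentially. ∎

Geometric sequences require the prior law of a label to have an exponential tail.

**Corollary 1.** *Suppose that $\xi_{j+1}\le\rho\,\xi_j$ for all $j$ and some $\rho<1$. Then the independent sampler is not geometrically ergodic for any power-law prior. Nor is it for a Dirichlet process whose concentration has a prior with unbounded support.*

*Proof.* Writing $u_1=U\xi_{d_1}$, we have $d_1'-d_1\le\log(1/U)/\log(1/\rho)$. By Chernoff's bound there is an integer $C$ such that, from a fixed start, $P(d_1^{(t)}>Ct)\le e^{-t}$ for all large $t$. By (2.3), the total variation distance at time $t$ is then at least $cT_{Ct}-e^{-t}$. In the two cases, $T_k\asymp k^{1-\gamma}$ and $T_k=E(\alpha/(1+\alpha))^k$ respectively. Neither decays exponentially. ∎

This proof does not depend on how $w$, $\theta$ and $\alpha$ are updated. It only requires that the labels change through Steps 2 and 3 of Algorithm 1.

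## 3 Exact polynomial rates and the central limit theorem

When a rapidly decreasing $\xi$ is used with a power-law prior, a large label moves by small steps and takes a long time to return. The following theorem quantifies the effect. It also covers the indicator of $\{d_1=d_2\}$, whose average estimates an entry of the posterior similarity matrix. This indicator does not depend on how the clusters are numbered.

**Theorem 3.** *Let $\Pi$ be a power-law prior of index $\gamma$. Consider the independent sampler with $\xi_j=\exp(-\lambda j^\kappa)$, where $\lambda>0$ and $0<\kappa\le1$. Put $\beta=(\gamma-1)/(2\kappa)$.*

1. *For every $d$, we have $\|K^t(d,\cdot)-\pi\|_{\rm TV}\asymp t^{-\beta}$ for $t\ge1$, with constants depending on $d$.*
2. *If $n\ge2$, the stationary lag-$t$ autocovariance of $1\{d_1=d_2\}$ is $\asymp t^{-\beta}$ for $t\ge1$.*
3. *If $\beta>1$, then for the stationary chain and every bounded $g$ with $\pi(g)=0$, the sum $t^{-1/2}\sum_{s<t}g(d^{(s)})$ has a normal limit. If $\beta\le1$ and $n\ge2$, this fails for $g=1\{d_1=d_2\}-\pi(d_1=d_2)$.*

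*Proof.* Norms and inner products are those of $L^2(\pi)$, and $(d^{(s)})_{s\in\mathbb Z}$ is the stationary chain. For a set $F$, let $K_F=1_FK1_F$ be the operator of the chain killed on leaving $F$. It is a positive self-adjoint contraction. As before, $o=(1,\dots,1)$.

**Step I: A weak Poincaré inequality.** At least $k^{1-\kappa}/2$ indices $j$ satisfy $0\le k-j\le k^{1-\kappa}/2$. For each of them $j\ge k/2$ and $(k+1)^\kappa-j^\kappa\le3$. Hence $B_k\ge ck^{-\kappa}$. Consecutive terms $\mu_j/\xi_j$ have bounded ratio, so $\Lambda_L\le C$ uniformly in $L$. Taking $L\asymp s^{1/(2\kappa)}$ in (2.7) gives, for $s\ge1$,
$$
{\rm Var}_\pi h\le Cs\,\mathcal E(h)+Cs^{-\beta}\|h\|_\infty^2 .\tag{3.1}
$$
For $0<s<1$ the inequality holds trivially.

**Step II: Upper bounds.** Let $\mathsf T$ be either $K$ acting on functions of mean zero, or $K_{\{o\}^c}$ acting on functions that vanish at $o$. In both cases
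$$
\langle h,(I-\mathsf T)h\rangle=\mathcal E(h),\qquad \|h\|^2\le{\rm Var}_\pi h/\pi(o).
$$
In the second case the inequality follows from $\pi(h)^2\le(1-\pi(o))\|h\|^2$.

Let $\|g\|_\infty\le1$ and $e_t=\|\mathsf T^tg\|^2$. Since $(1-z)z^{2t}\le1/(2t)$ on $[0,1]$, the spectral theorem gives $\mathcal E(\mathsf T^{2t}g)\le e_t/(2t)$. Apply (3.1) to $\mathsf T^{2t}g$ with $s=\varepsilon t$, for a small fixed $\varepsilon>0$. This gives
$$
(2t)^\beta e_{2t}\le\tfrac12t^\beta e_t+C .
$$
Iterating along powers of two, and using that $e_t$ is nonincreasing, we get $e_t\le C(1+t)^{-\beta}$.

Splitting $K^t$ into two nearly equal powers now shows that
$$
|\langle g,K^tg'\rangle|\le Ct^{-\beta}\qquad\text{if }\pi(g)=\pi(g')=0\text{ and }\|g\|_\infty,\|g'\|_\infty\le1 .\tag{3.2}
$$
Since $K^t(d,F)-\pi(F)=\langle1_{\{d\}}-\pi(d),K^t(1_F-\pi(F))\rangle/\pi(d)$, the upper bounds in parts 1 and 2 follow. For the killed chain, let $\tau^+=\min\{s\ge0:d^{(s)}=o\}$. Then
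$$
P(\tau^+>2t)=\|K_{\{o\}^c}^t1_{\{o\}^c}\|^2\le Ct^{-\beta}.\tag{3.3}
$$

**Step III: A slowly varying test function.** Let $\chi(d)=-\log\xi_{d_1}=\lambda d_1^\kappa$ and $F_R=\{\chi>R\}$. By (2.3) and (2.5), $\pi(F_R)\asymp R^{-2\beta}$ for $R\ge1$. Put
$$
\Phi(z)=\min\big(1,(z-R)_+/R\big),\qquad \varphi=\Phi(\chi),
$$
so that $1_{F_{2R}}\le\varphi\le1_{F_R}$.

We have $-\log u_1=\chi(d)+\zeta$, where $\zeta$ is standard exponential and independent of $d$. Taking $\psi=\Phi(-\log u_1)$ in (2.1) gives
$$
\mathcal E(\varphi)\le R^{-2}E\big[\zeta^21\{\chi+\zeta>R\}\big]\le R^{-2}\Big(2\pi(F_{R/2})+E\big[\zeta^21\{\zeta>R/2\}\big]\Big)\le CR^{-2-2\beta}.
$$

Let $A$ be either a single state or the set $\{d_1=d_2\}$, and put $g=1_A-\pi(A)$. In the second case, $\pi(d_1=d_2>L)\le C\sum_{j>L}j^{-2\gamma}$. So in both cases $\pi(A\cap F_R)=o(R^{-2\beta})$. Set $R=C_1\sqrt t$ with $C_1$ a sufficiently large constant. Then, for all large $t$,
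$$
\pi(F_{2R})\asymp t^{-\beta},\qquad 2t\,\mathcal E(\varphi)\le\tfrac14\pi(A)\pi(F_{2R}),\qquad \pi(A\cap F_R)=o(t^{-\beta}).\tag{3.4}
$$

**Step IV: Lower bounds.** Since $1-z^t\le t(1-z)$ on $[0,1]$,
$$
P(d^{(0)}\in F_{2R},\ d^{(t)}\notin F_R)\le E\big(\varphi(d^{(0)})-\varphi(d^{(t)})\big)^2\le2t\,\mathcal E(\varphi).
$$
By (3.4), for large $t$,
$$
\langle1_{F_{2R}},K^tg\rangle\le2t\,\mathcal E(\varphi)+\pi(A\cap F_R)-\pi(A)\pi(F_{2R})\le-\tfrac12\pi(A)\pi(F_{2R}).
$$
The Cauchy–Schwarz inequality gives $\|K^tg\|^2\ge\frac14\pi(A)^2\pi(F_{2R})\ge ct^{-\beta}$.

Because $K$ is a positive contraction, $\langle g,K^tg\rangle$ is nonincreasing in $t$ and is at least $\|K^tg\|^2$. Hence $\langle g,K^tg\rangle\ge ct^{-\beta}$ for all $t\ge1$. This proves part 2. For $A=\{d\}$ we have $\langle g,K^tg\rangle=\pi(d)\big(K^t(d,d)-\pi(d)\big)$, which proves part 1.

**Step V: The CLT threshold.** If $\beta>1$, the autocovariances of every bounded $g$ are summable by (3.2). For a stationary, ergodic, reversible chain this implies the CLT [11].

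For the converse we use the following theorem [2, 5]. For an irreducible, aperiodic, positive recurrent chain and a bounded $g$ with $\pi(g)=0$, the $\sqrt t$-CLT holds if and only if $E_oY^2<\infty$. Here $Y$ is the sum of $g$ over one cycle, from a visit to $o$ until just before the next visit. (A general method for disproving CLTs for subgeometric chains is developed in [3]. We argue directly from reversibility.)

Let $A=\{d_1=d_2\}$ and let $t$ be large. Let $\Omega_t$ be the event that $d^{(s)}\in F_R$ for all $0\le s\le t$. By (3.4),
$$
P(\Omega_t)=\langle1_{F_R},K_{F_R}^t1_{F_R}\rangle\ge\langle\varphi,K_{F_R}^t\varphi\rangle\ge\|\varphi\|^2-t\,\mathcal E(\varphi)\ge ct^{-\beta}.
$$
By Markov's inequality, the probability of at least $\pi(A)t/2$ visits to $A\cap F_R$ before time $t$ is $o(t^{-\beta})$. Therefore
$$
P\Big(\Omega_t,\ \sum_{s<t}g(d^{(s)})\le-\tfrac12\pi(A)t\Big)\ge ct^{-\beta}.
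$$

Put $Y^+=\sum_{s=0}^{\tau^+}g(d^{(s)})$, and define $\tau^-$ and $Y^-$ in the same way from $(d^{(-s)})_{s\ge0}$. On $\Omega_t$ we have $\tau^+>t$, so $\sum_{s<t}g(d^{(s)})$ is the difference between $Y^+$ and its shift by $t$. By stationarity,
$$
P\big(|Y^+|\ge\pi(A)t/4\big)\ge ct^{-\beta}.
$$
By reversibility, $Y^+$ and $Y^-$ are independent and identically distributed given $d^{(0)}$. For independent copies $Y_1,Y_2,Y_3$ of any random variable, the identity $2Y_1=(Y_1+Y_2)+(Y_1+Y_3)-(Y_2+Y_3)$ gives
$$
P(|Y_1|\ge z)\le3P(|Y_1+Y_2|\ge2z/3)
$$
(compare [16]). Applying this conditionally on $d^{(0)}$ yields
$$
P\big(|Y^++Y^-|\ge\pi(A)t/6\big)\ge ct^{-\beta}.
$$

For large $t$ this event forces $d^{(0)}\ne o$. The cycle containing time $0$ then has length $\tau^++\tau^-$, and its sum differs from $Y^++Y^-$ by at most $2$. By (3.3), if $C_2$ is large enough, requiring $\tau^++\tau^-\le C_2t$ removes at most half of the lower bound above. So with probability at least $ct^{-\beta}$, this cycle has length at most $C_2t$ and a sum of modulus at least $\pi(A)t/7$.

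The law of the cycle containing time $0$ has density $\pi(o)\times(\text{length})$ with respect to the law of a cycle started at $o$. Consequently
$$
P_o\big(|Y|\ge\pi(A)t/7\big)\ge ct^{-1-\beta}\qquad\text{for all large }t .
$$
Hence $E_oY^2=\infty$ when $\beta\le1$, and the CLT fails. ∎

Taking $\gamma=1/\sigma$ and $\kappa=1$ gives the case of most practical interest.

**Corollary 2.** *Consider a Pitman–Yor mixture with $0<\sigma<1$ and $n\ge2$, and the independent sampler with $\xi_j=\rho^j$, $0<\rho<1$. The chain converges in total variation at the exact rate $t^{-(1-\sigma)/(2\sigma)}$. The $\sqrt t$-CLT for the co-clustering frequency of two observations holds if and only if $\sigma<1/3$.*

## 4 Illustrations

The table classifies several common specifications. "Yes" means geometrically ergodic, and $\nu>0$ is arbitrary. Each entry holds for every likelihood and data set satisfying (1.1).

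| Prior | Dependent | $\xi_j=j^{-\nu}$ | $\xi_j=\rho^j$ | $\xi_j=e^{-j^2}$ |
|---|---|---|---|---|
| Dirichlet, $\alpha$ fixed | Yes | Yes | Yes | No |
| Dirichlet, $\alpha$ gamma | Yes | Yes | No | No |
| Pitman–Yor, $\sigma>0$ | Yes | Yes | No; rate $t^{-(1-\sigma)/(2\sigma)}$ | No |

### 4.1 Dirichlet process mixtures

Let $\alpha$ be fixed. Since $G_k\ge(\xi_{k+1}/\xi_k)V_k$, condition (2.12) holds whenever $\inf_k\xi_{k+1}/\xi_k>0$. In the other direction, put $q=\alpha/(\alpha+1)$. Then $T_k=q^k$, and
$$
B_k=\frac{\xi_{k+1}}{\xi_k}\cdot\frac{B_{k-1}+1-q}{q}\qquad(k\ge2).
$$
So $\xi_{k+1}/\xi_k\to0$ implies $B_k\to0$, and Theorem 2 rules out geometric ergodicity. This gives the last two entries of the first row. The rest of the table follows from Theorem 1 and Corollaries 1 and 2.

### 4.2 Power-law mixtures

For a Pitman–Yor prior with $\sigma>0$, the choice $\xi_j=Ew_j$ used in [4] is decreasing and $\asymp j^{-1/\sigma}$. Theorem 1 therefore applies to it.

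Condition (2.4) is inherited by any prior with a bounded density relative to a power-law prior. This covers the size-biased weights of the normalized generalized gamma process, which is an exponential tilt of the case $\alpha=0$ [19]. For the normalized inverse Gaussian process we have $\sigma=1/2$, so a geometric sequence gives $\beta=1/2$. By part 2 of Theorem 3, the stationary root mean squared error of an estimated co-clustering probability is then of order $t^{-1/4}$. With the dependent sampler, or with $\xi_j=j^{-\nu}$, it is $O(t^{-1/2})$.

All constants above may depend on $n$ and on the data, and we make no claim about how mixing times scale with $n$. The theorems concern Algorithm 1 as stated. They do not cover label-switching moves, Metropolis updates of the atoms, or the original scheme of [26], which updates the $V_j$ conditionally on $u$.

## Appendix A. A comparison with the prior chain

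**Lemma A.1.** *Under (1.1), the relations (2.3) hold for both samplers, with constants that depend only on $f_1,\dots,f_n$ and $H$.*

*Proof.* The value $\ell(d)$ depends only on the partition induced by $d$. By (1.1), it therefore lies in some interval $[\ell_-,\ell_+]\subset(0,\infty)$. So does $Z=\sum_dp(d)\ell(d)$, and hence $\pi\asymp p$.

The posterior law of $(d,u,w)$ has density $\ell(d)/Z\le\ell_+/\ell_-$ relative to its law in the prior chain. In (2.1), take $\psi$ to be the prior conditional mean of $h(d)$ given $(u,w)$. This gives $\mathcal E\le(\ell_+/\ell_-)\mathcal E_0$.

For the lower bound, write
$$
Q(d,d')=\frac1Z\int E_w\Big[\prod_i\omega_i(d_i)\omega_i(d_i')\;E_\theta\frac{X^2}{Y}\Big]du,
$$
where the expectations are under the prior, $0/0=0$, and
$$
X=\prod_i\sqrt{f_i(\theta_{d_i})f_i(\theta_{d_i'})},\qquad Y=\prod_i\sum_j\omega_i(j)f_i(\theta_j).
$$
Expanding the product gives $E_\theta Y\le\ell_+\prod_i\sum_j\omega_i(j)$.

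The number $E_\theta X$ depends only on the pattern of ties among the $2n$ entries of $(d,d')$, so it takes finitely many values. Each of them is positive, because (1.1) implies $H(f_i>0\text{ for all }i)>0$. Now $E_\theta(X^2/Y)\ge(E_\theta X)^2/E_\theta Y$, and comparison with (2.2) gives $Q\ge cQ_0$. By (2.1), $\mathcal E\ge c\,\mathcal E_0$. ∎

## Appendix B. A Hardy type inequality for one label

**Lemma B.1.** *Let $\mu$ be a strictly positive probability sequence, and let $\xi$ be positive, nonincreasing and tending to zero. Let $\bar{\mathcal E}$ be the Dirichlet form of the prior chain with $n=1$ and $w\equiv\mu$. Let $2\le L\le\infty$, define $B_L^*$ and $\Lambda_L$ as in (2.7), and suppose $B_L^*>0$. Then $\Lambda_L\le1+1/B_L^*$, and for bounded $h$,*
$$
{\rm Var}_\mu h\le(1+2/B_L^*)^2\Lambda_L\,\bar{\mathcal E}(h)+4T_L\|h\|_\infty^2 .
$$

*Proof.* Put $a_j=\mu_j/\xi_j$ and $\bar h_k=S_k^{-1}\sum_{j\le k}a_jh_j$. For $j\ge2$ put $\delta_j=h_j-\bar h_{j-1}$. The updating formulas for a weighted mean and a weighted sum of squares are
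$$
\bar h_j-\bar h_{j-1}=\frac{a_j}{S_j}\delta_j,\qquad \sum_{j\le k}a_j(h_j-\bar h_k)^2=\sum_{j=2}^ka_j\frac{S_{j-1}}{S_j}\delta_j^2 .
$$
For $\xi_{k+1}\le u<\xi_k$, the available labels are $1,\dots,k$ and the density of $u$ is $S_k$. So (2.1) gives the identity
$$
\bar{\mathcal E}(h)=\sum_k(\xi_k-\xi_{k+1})\sum_{j\le k}a_j(h_j-\bar h_k)^2=\sum_{j\ge2}\mu_j\frac{S_{j-1}}{S_j}\delta_j^2 .\tag{B.1}
$$

For $2\le j\le L$,
$$
\frac{a_j}{S_{j-1}}=\frac{\mu_j}{B_{j-1}T_{j-1}}\le\frac1{B_L^*}\cdot\frac{\mu_j}{T_{j-1}}\le\frac1{B_L^*}.
$$
This proves the bound on $\Lambda_L$. It also gives
$$
|h_j-h_1|\le|\delta_j|+\frac{\Delta_j}{B_L^*},\qquad\text{where}\quad \Delta_j=\sum_{l=2}^j\frac{\mu_l|\delta_l|}{T_{l-1}},\quad \Delta_1=0 .
$$
For finite $N\le L$, summation by parts yields
$$
\sum_{j=2}^N\mu_j\Delta_j^2\le\sum_{l=2}^NT_{l-1}(\Delta_l^2-\Delta_{l-1}^2)\le2\sum_{l=2}^N\mu_l|\delta_l|\Delta_l .
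$$
The Cauchy–Schwarz inequality turns this into $\sum_{j=2}^N\mu_j\Delta_j^2\le4\sum_{j=2}^N\mu_j\delta_j^2$, a form of Copson's inequality [6]. By Minkowski's inequality and (B.1),
$$
\sum_{j\le L}\mu_j(h_j-h_1)^2\le(1+2/B_L^*)^2\sum_{2\le j\le L}\mu_j\delta_j^2\le(1+2/B_L^*)^2\Lambda_L\,\bar{\mathcal E}(h).
$$
The terms with $j>L$ contribute at most $4T_L\|h\|_\infty^2$. Since ${\rm Var}_\mu h\le\sum_j\mu_j(h_j-h_1)^2$, the lemma follows. ∎

## Appendix C. Moments of the Pitman–Yor weights

**Lemma C.1.** *If $0<\sigma<1$ and $\alpha>-\sigma$, the Pitman–Yor prior satisfies (2.4) with $\gamma=1/\sigma$.*

*Proof.* Fix a real number $s>-\min(1-\sigma,\alpha+\sigma)$ and put $x_l=\alpha+l\sigma$. The standard expansion of a ratio of gamma functions gives
$$
EV_j^s=\frac{\Gamma(1-\sigma+s)\,\Gamma(x_j+1-\sigma)}{\Gamma(1-\sigma)\,\Gamma(x_j+1-\sigma+s)}\asymp j^{-s}
$$
and
$$
E(1-V_l)^s=\frac{\Gamma(x_l+s)\,\Gamma(x_l+1-\sigma)}{\Gamma(x_l)\,\Gamma(x_l+1-\sigma+s)}=1-\frac{s(1-\sigma)}{\sigma l}+O(l^{-2}).
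$$
By independence, $Ew_j^s\asymp j^{-s}j^{-s(1-\sigma)/\sigma}=j^{-s/\sigma}$. Taking $s=n$ gives the first condition in (2.4). Taking a small negative $s$ and applying Markov's inequality gives the second. ∎

## References

1. Andrieu, C., Lee, A., Power, S. and Wang, A. Q. (2022). Comparison of Markov chains via weak Poincaré inequalities with application to pseudo-marginal MCMC. *Ann. Statist.* 50.
2. Bednorz, W., Łatuszyński, K. and Latała, R. (2008). A regeneration proof of the central limit theorem for uniformly ergodic Markov chains. *Electron. Commun. Probab.* 13. See also Chapter 3 of arXiv:0907.4716.
3. Brešar, M., Mijatović, A. and Roberts, G. O. (2025). Ergodic central limit theorem for subgeometric Markov chains. arXiv:2512.18255.
4. Canale, A., Corradin, R. and Nipoti, B. (2022). Importance conditional sampling for Pitman–Yor mixtures. *Stat. Comput.* 32.
5. Chen, X. (1999). Limit theorems for functionals of ergodic Markov chains with general state space. *Mem. Amer. Math. Soc.* 139.
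6. Copson, E. T. (1928). Note on series of positive terms. *J. London Math. Soc.* 3.
7. Franzolini, B. and Gaffi, F. (2026). Complexity bounds for Dirichlet process slice samplers. arXiv:2602.00878.
8. Ge, H., Chen, Y., Wan, M. and Ghahramani, Z. (2015). Distributed inference for Dirichlet process mixture models. *Proc. ICML*.
9. Hastie, D. I., Liverani, S. and Richardson, S. (2015). Sampling from Dirichlet process mixture models with unknown concentration parameter: mixing issues in large data implementations. *Stat. Comput.* 25.
10. Kalli, M., Griffin, J. E. and Walker, S. G. (2011). Slice sampling mixture models. *Stat. Comput.* 21.
11. Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* 104.
12. Liu, J. S., Wong, W. H. and Kong, A. (1994). Covariance structure of the Gibbs sampler with applications to the comparisons of estimators and augmentation schemes. *Biometrika* 81.
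13. Mena, R. H., Merkatas, C., Nicoleris, T. and Rodríguez, C. E. (2026). Species sampling priors through exact augmentation. arXiv:2611.13323.
14. Meyn, S. P. and Tweedie, R. L. (1993). *Markov Chains and Stochastic Stability*. Springer.
15. Miclo, L. (1999). An example of application of discrete Hardy's inequalities. *Markov Process. Related Fields* 5.
16. Montgomery-Smith, S. J. (1993). Comparison of sums of independent identically distributed random vectors. *Probab. Math. Statist.* 14.
17. Natarovskii, V., Rudolf, D. and Sprungk, B. (2021). Quantitative spectral gap estimate and Wasserstein contraction of simple slice sampling. *Ann. Appl. Probab.* 31.
18. Petrone, S., Roberts, G. O. and Rosenthal, J. S. (1999). A note on convergence rates of Gibbs sampling for nonparametric mixtures. *Far East J. Theor. Stat.* 3.
19. Pitman, J. (2003). Poisson–Kingman partitions. In *Statistics and Science: A Festschrift for Terry Speed*. IMS.
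20. Pitman, J. and Yor, M. (1997). The two-parameter Poisson–Dirichlet distribution derived from a stable subordinator. *Ann. Probab.* 25.
21. Power, S., Rudolf, D., Sprungk, B. and Wang, A. Q. (2024). Weak Poincaré inequality comparisons for ideal and hybrid slice sampling. arXiv:2402.13678.
22. Roberts, G. O. and Rosenthal, J. S. (1997). Geometric ergodicity and hybrid Markov chains. *Electron. Commun. Probab.* 2.
23. Roberts, G. O. and Rosenthal, J. S. (1999). Convergence of slice sampler Markov chains. *J. R. Stat. Soc. Ser. B* 61.
24. Roberts, G. O. and Tweedie, R. L. (2001). Geometric $L^2$ and $L^1$ convergence are equivalent for reversible Markov chains. *J. Appl. Probab.* 38A.
25. Röckner, M. and Wang, F.-Y. (2001). Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups. *J. Funct. Anal.* 185.
26. Walker, S. G. (2007). Sampling the Dirichlet mixture model with slices. *Comm. Statist. Simulation Comput.* 36.
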